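\documentclass{article}
\title{Superparticles and super $p$-branes in an arbitrary background:
supergravity constraints without an ansatz for the fermionic symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The superparticle and the super $p$-brane are considered in a curved
superspace of arbitrary dimension $(d|n)$. Neither a spinor structure nor
a form of the local fermionic symmetry is assumed. The dimension-zero
torsion is only required to be nondegenerate (positive, for $p\ge1$). It
is shown that the numbers of first- and second-class constraints are those
of flat superspace if and only if the standard supergravity constraints
hold in a suitable frame. For $p\ge1$ this count also fixes the
Wess--Zumino coupling and restricts $(d,p,n)$ to the brane scan. In $d=11$
it implies the field equations. For the (1,0) superparticle the known
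minimal set reduces to one equation, which is equivalent to the full set
of (1,0) supergravity constraints.
\end{abstract}

\section{Introduction}

The superparticle [1] and the superstring [2] keep their local fermionic
symmetry [3] in a curved superspace only when the background is
constrained [4]. The same is true of super $p$-branes [5], which exist in
the dimensions listed in the brane scan [6]; see Ref. [7] for a review.
The consequences of the constraints are known in the main cases. In $d=11$
the dimension-zero torsion constraint alone implies the field equations
[8]. In $d=10$ the constraints needed by the superstring imply a
generalization of the supergravity equations [9].

The usual derivation, including that of Ref. [9], starts from a target
with a spinor structure. One writes the fermionic transformation with
gamma matrices, as in flat superspace, and asks when it is a symmetry.
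This leaves open whether a transformation of another shape could remove
the same degrees of freedom in a more general background. To settle the
question one has to count constraints. Shapiro and Taylor [10] applied the
Hamiltonian method to the $d=10$, $N=1$ particle and string, and reached
the standard constraints by means of Bianchi identities and frame
redefinitions. Deriglazov and Galajinsky [11] made the count in (1,0)
superspace. They obtained four conditions, regarded there as weaker than
the full set of supergravity constraints, together with a deformed gauge
algebra. They proposed extending the analysis to other dimensions and to
the string.

Here the problem is solved for all $d$ and $n$, for the particle and for
every brane with a Nambu--Goto and a Wess--Zumino term. For the particle
we show that the flat count holds exactly when the dimension-zero torsion
obeys the Clifford relation. All other constraints on the vector torsion
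then follow without any change of the action. For $p\ge1$ we show that the
count also forces the standard Wess--Zumino coupling and the brane scan.
Local Lorentz invariance of the fermionic couplings is thus a result of
the analysis. The constraints themselves are the familiar ones. What is
new, to our knowledge, is the proof that for any $d$, $n$ and $p$ there
are no other solutions.

Sec. 2 contains the algebraic part of the argument. It rests on the
classical link between linear factorizations of a quadric and Clifford
modules [12, 13], which we derive in the form needed for superfields. In
Sec. 3 we find all backgrounds for the superparticle. In Sec. 4 we give
its fermionic symmetry in an arbitrary frame and discuss the (1,0),
eleven-dimensional and massive models. Secs. 5 and 6 treat extended
objects. The limits of the results are discussed in the conclusion.

\section{The flat count and the Clifford relation}

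Superspace is a real supermanifold with $d\ge2$ even and $n$ odd
coordinates $z^M=(x^m,\theta^\mu)$. The customary factors of ${\rm i}$ are
absorbed into the odd variables. Any extra odd parameters of the
background are treated as further $\theta$'s, and the body of a superfield
is its value at $\theta=0$. All statements are local. A matrix of even
superfields has rank $r$ if some minor of order $r$ has a nonvanishing
body and all minors of order $r+1$ vanish. We write
$Q=\eta^{ab}P_aP_b=-P_0^2+\vec P^2$, and ``the cone'' means the set of real
$P\ne0$ with $Q=0$.

In flat superspace the superparticle has the constraints $P_\alpha\approx0$
and $Q\approx0$, with $\{P_\alpha,P_\beta\}=\Gamma_{\alpha\beta}(P)$. Here
$\Gamma(P)=\Gamma^aP_a$ and $\tilde\Gamma(P)=\tilde\Gamma^aP_a$ are real
symmetric $n\times n$ matrices with
$$
\Gamma(P)\tilde\Gamma(P)=Q. \eqno(1)
$$
For any solution of (1) the products $\tilde\Gamma^{[a}\Gamma^{b]}$
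generate a spinor representation of the Lorentz algebra under which
$\Gamma^a$ is invariant. So (1) describes a super-Poincar\'e algebra with
some number of supersymmetries. For $d\ge3$ the rank of $\Gamma(P)$ on the
cone is $n/2$. For $d=2$ its ranks on the two null lines add up to $n$. A
matrix with this property will be said to have the {\it flat rank}.

Now let $T(P)=T^aP_a$ be any symmetric $n\times n$ matrix of even
superfields. We call it {\it nondegenerate} if at each point the body of
$\det T(P)$ is a nonzero polynomial in $P$. We call it {\it positive} if
the body of $T^0$ is positive definite. Let $T$ be nondegenerate.

Consider first $d\ge3$. A polynomial in $P$ with superfield coefficients
which vanishes on an open piece of the cone is divisible by $Q$. Indeed,
its remainder modulo $Q$ is $a(\vec P)P_0+b(\vec P)$, and every
$\theta$-component of $a$ and $b$ vanishes because $|\vec P|$ is not a
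rational function. For $d=2$ the same conclusion holds if the polynomial
vanishes on the whole cone.

Suppose that all minors of $T(P)$ of order $n-k+1$ vanish on an open piece
of the cone. We claim that the minors of order $n-k+j$ are divisible by
$Q^j$ for $1\le j\le k$. The case $j=1$ has just been proved. Assume the
claim for $j$, and let $f$ be a minor of the next order. Both $f$ and
$\partial f/\partial P_a$ are combinations of minors of order $n-k+j$.
Hence $f=Q^jf'$, and $Q^j$ divides
$2jP^aQ^{j-1}f'+Q^j\partial f'/\partial P_a$. It follows that $f'$
vanishes on the cone, so $Q^{j+1}$ divides $f$.

In particular $Q^k$ divides $\det T$, which has degree $n$. Therefore
$2k\le n$. If $2k=n$, then $\det T=cQ^k$ with an invertible superfield
$c$. The adjugate matrix has degree $n-1$ and is divisible by $Q^{k-1}$,
so it equals $cQ^{k-1}\tilde T(P)$ with $\tilde T$ symmetric and linear in
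$P$. This gives the Clifford relation
$$
T(P)\tilde T(P)=Q. \eqno(2)
$$

For $d=2$ write $Q=P_+P_-$ and $T=P_+T^++P_-T^-$. By nondegeneracy the
bodies of $T^+$ and $T^-$ have no common null vector. If the two ranks add
up to $n$, the kernels are therefore complementary. In an adapted basis
$T={\rm diag}(P_+A,P_-A')$ with invertible $A$ and $A'$, and (2) holds
with $\tilde T={\rm diag}(P_-A^{-1},P_+A'^{-1})$.

It remains to remove the dependence on $z$. Expanding (2) in $P$, one
finds that $T^0$ is invertible and that $J_i=(T^0)^{-1}T^i$,
$i=1,\dots,d-1$, satisfy
$$
J_iJ_j+J_jJ_i=2\delta_{ij},\qquad J_i^{\rm T}T^0J_i=T^0
\quad\mbox{(no sum)}. \eqno(3)
$$
So the $J_i$ generate a representation $\rho$ of a finite group $G$ which
preserves the symmetric form $b=T^0$. Any such pair can be made constant
by averaging. Let $\rho_0$ and $b_0$ be the bodies at a chosen point, and
put
$$
u=\frac1{|G|}\sum_{\gamma\in G}\rho(\gamma)\rho_0(\gamma)^{-1},\qquad
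C=b_0^{-1}u^{\rm T}bu,\qquad g=uC^{-1/2}. \eqno(4)
$$
The bodies of $u$ and $C$ equal 1 at that point, so the binomial series
defines $C^{-1/2}$ nearby. One has $\rho u=u\rho_0$. Moreover $C$ commutes
with $\rho_0$, and $b_0C$ is symmetric. Hence $g^{-1}\rho g=\rho_0$ and
$g^{\rm T}bg=b_0$, and the matrices $g^{\rm T}T^ag=\Gamma^a$ are constant.

Conversely, (2) gives $T(P)=T^0(P_0+P_iJ_i)$. The eigenvalues of $P_iJ_i$
are $\pm|\vec P|$. For $d\ge3$ their multiplicities are equal, since
$P_iJ_i$ anticommutes with an invertible matrix. So $T$ has the flat rank.

Thus we have shown the following.

\medskip\noindent
{\bf (A)} {\it Let $T(P)$ be nondegenerate. For $d\ge3$ its corank on an
open piece of the cone is at most $n/2$, and equality on such a piece
implies (2). For every $d\ge2$ the flat rank is equivalent to (2). In that
case a local change of basis turns $T^a$ into constant matrices obeying
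(1).}
\medskip

If $T$ is positive, a further constant change of basis gives
$$
\Gamma(P)=P_0+P_iJ_i,\qquad\tilde\Gamma(P)=-P_0+P_iJ_i, \eqno(5)
$$
with symmetric $J_i$. We shall need the dimension $\delta(m)$ of an
irreducible real module for $m$ anticommuting involutions [14]:
$$
\delta(1),\dots,\delta(8)=1,2,4,8,8,16,16,16,\qquad
\delta(m+8)=16\,\delta(m). \eqno(6)
$$

\section{The superparticle in a curved background}

Let $E^A=(E^a,E^\alpha)$ be an arbitrary basis of one-forms, with dual
vector fields $E_A$. Writing $\dot z^A=\dot z^ME_M{}^A$, we take
$$
S=\frac12\int{\rm d}\tau\,e^{-1}\eta_{ab}\dot z^a\dot z^b. \eqno(7)
$$
The index $\alpha$ only labels the odd directions; no group acts on it
yet. The action contains $E^a$ alone. These forms are unchanged by
$E_\alpha\to g_\alpha{}^\beta E_\beta$ and by
$E_a\to E_a+\psi_a{}^\alpha E_\alpha$. We define
$$
[E_A,E_B\}=-t_{AB}{}^CE_C,\qquad
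T_{AB}{}^C=t_{AB}{}^C+\omega_{AB}{}^C
-(-)^{\epsilon_A\epsilon_B}\omega_{BA}{}^C, \eqno(8)
$$
where $\omega$ is a Lorentz connection still to be chosen. The
dimension-zero torsion $T_{\alpha\beta}{}^c=t_{\alpha\beta}{}^c$ does not
depend on $\omega$. We assume that
$T_{\alpha\beta}(P)=T_{\alpha\beta}{}^cP_c$ is nondegenerate.

Let $P_A=E_A{}^Mp_M$. Apart from the momentum of $e$, the constraints are
$P_\alpha\approx0$ and $Q\approx0$. As usual the locus $P_a=0$ is
excluded. The brackets are
$$
\{P_\alpha,P_\beta\}\approx T_{\alpha\beta}(P),\qquad
\{P_\alpha,Q\}\approx2U_\alpha(P),\qquad
U_\alpha(P)\equiv t_{\alpha b}{}^cP^bP_c. \eqno(9)
$$
Since $U_\alpha$ is odd, $k$ independent fermionic first-class constraints
give $k$ null vectors of the body of $T(P)$. By (A), $k\le n/2$ for
$d\ge3$.

Following Ref. [11], we demand that the constraints can be recombined into
the same numbers of first- and second-class ones as in flat superspace.
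The invertible block of the matrix of brackets must lie inside $T(P)$. For
the remaining constraints to be first class, the Schur complement of this
block must vanish. So $T(P)$ has the flat rank. By (A) we can then choose
$E_\alpha$ so that $T_{\alpha\beta}{}^c=\Gamma^c_{\alpha\beta}$.

One might expect the bracket $\{P_\alpha,Q\}$ to give a second condition.
Let us show that it does not. Take commuting constants $\lambda^\alpha$,
and put $X=\lambda^\alpha E_\alpha$ and $v^b=\lambda\Gamma^b\lambda$. The
$E_c$-component of the Jacobi identity $[X,[X,X\}]=0$ reads
$$
v^b\lambda^\alpha t_{\alpha b}{}^c
=\lambda^\alpha\lambda^\beta t_{\alpha\beta}{}^\gamma
(\Gamma^c\lambda)_\gamma. \eqno(10)
$$
Contract it with a null $P_c$ and set $\lambda=\tilde\Gamma(P)\xi$, where
$\xi$ is real and arbitrary. The right side vanishes. Eq. (1) gives
$\tilde\Gamma(P)\Gamma^b\tilde\Gamma(P)=2P^b\tilde\Gamma(P)$ on the cone,
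and hence
$$
\bigl(\xi\tilde\Gamma(P)\xi\bigr)\,\bigl(\xi\tilde\Gamma(P)U(P)\bigr)=0.
\eqno(11)
$$
The first factor is a nonzero real polynomial in $\xi$ unless
$\tilde\Gamma(P)=0$. In either case $\tilde\Gamma(P)U(P)=0$. This cubic
polynomial in $P$ vanishes on the whole cone, so it equals $Q\psi(P)$ with
$\psi^\alpha(P)=P^b\psi_b{}^\alpha$. Multiplying by $\Gamma(P)$, we get
$$
U(P)=T(P)\psi(P) \eqno(12)
$$
for all $P$. In this form the relation holds in any basis $E_\alpha$.

Now shift $E_b\to E_b+\psi_b{}^\beta E_\beta$. This leaves
$t_{\alpha\beta}{}^c$ intact and replaces $t_{\alpha b}{}^c$ by
$t_{\alpha b}{}^c-\Gamma^c_{\alpha\beta}\psi_b{}^\beta$. By (12) the new
$U$ is zero, so the new $t_{\alpha bc}$ is antisymmetric in $b,c$. We may
therefore take $\omega_{\alpha bc}=-t_{\alpha bc}$. Choosing
$\omega_{abc}$ by the Levi-Civita formula, we arrive at
$$
T_{\alpha\beta}{}^c=\Gamma^c_{\alpha\beta},\qquad
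T_{\alpha b}{}^c=0,\qquad T_{ab}{}^c=0. \eqno(13)
$$
The connection acts on the index $\alpha$ through the spinor
representation defined by (1).

Conversely, in a frame obeying (13) one has $U=0$, so $Q$ is first class.
The matrix $\Gamma(P)$ has the flat rank, and no further constraints
arise. Thus the admissible backgrounds are known completely.

\medskip\noindent
{\bf (B)} {\it Let $d\ge2$ and let the dimension-zero torsion be
nondegenerate. The model (7) has the flat numbers of first- and
second-class constraints if and only if this torsion obeys (2). In that
case $E^\alpha$ and the Lorentz connection can be chosen, with $E^a$
unchanged, so that (13) holds.}
\medskip

Eqs. (13) say that the vector torsion two-form has its flat value. This is
the basic constraint of conformal supergravity in $d=3,\dots,6$ [15]. The
redundancy of the dimension one-half condition was known in particular
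dimensions, see for instance Refs. [8, 9]. Eqs. (10)--(12) prove it for
all $d$ and $n$.

\section{Local symmetries and the full set of supergravity constraints}

Let us write the fermionic symmetry in the original frame, without the
normalizations of Sec. 3. For a variation with $\delta z^ME_M{}^a=0$ and
$\delta z^ME_M{}^\alpha=\varepsilon^\alpha$, Eq. (8) gives
$$
\delta\dot z^a=\varepsilon^\alpha\dot z^bt_{\alpha b}{}^a
-\varepsilon^\alpha T_{\alpha\beta}{}^a\dot z^\beta. \eqno(14)
$$
Below, $\dot z$ as an argument stands for $\dot z_a$, and
$\dot z^2=\dot z^a\dot z_a$. By (2) and (12) the expressions
$\tilde T(\dot z)=\dot z^2T(\dot z)^{-1}$ and
$\psi(\dot z)=T(\dot z)^{-1}U(\dot z)$ are linear in $\dot z_a$. For
$\varepsilon=\tilde T(\dot z)\kappa$, Eq. (14) changes the Lagrangian by
$e^{-1}\dot z^2\kappa_\alpha(\psi^\alpha(\dot z)-\dot z^\alpha)$. The
action is therefore invariant under
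$$
\begin{array}{c}
\delta z^ME_M{}^a=0,\qquad
\delta z^ME_M{}^\alpha=\tilde T^{\alpha\beta}(\dot z)\kappa_\beta,\\[3pt]
\delta e=-2e\kappa_\alpha\bigl(\dot z^\alpha-\psi^\alpha(\dot z)\bigr).
\end{array}\eqno(15)
$$
On the cone the image of $\tilde T$ is the kernel of $T$, so (15) accounts
for all fermionic first-class constraints. In the frame (13) it is exactly
Siegel's transformation.

We first apply this to (1,0) superspace. The minimal set of Ref. [11] is
$$
T_{(+)(+)}{}^+\propto\Phi,\qquad T_{(+)(+)}{}^-=0,\qquad
T_{+(+)}{}^-=0,\qquad T_{-(+)}{}^+=0, \eqno(16)
$$
with an invertible superfield $\Phi$. The first condition is
nondegeneracy, and the second is the flat rank. The third is not
independent: $T_{+(+)}{}^-$ is proportional to the coefficient of $P_-^2$
in $U$, whereas $U$ is divisible by $P_+$ according to (12). The fourth is
no restriction, since it is reached by a shift of $E_-$. In Hamiltonian
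terms, $P_-$ has to be first class only after a multiple of the
second-class constraint $P_{(+)}$ is added to it.

Furthermore, up to the normalization of $\Gamma$ and the overall sign of
$E^a$, our (13) is Eq. (35) of Ref. [11]. It is shown there to be
equivalent to the full set of (1,0) supergravity constraints. Thus the
single equation $T_{(+)(+)}{}^-=0$ gives the full set, in a frame with the
same action.

The passage from (16) to (13) rescales $E_{(+)}$ by $|\Phi|^{-1/2}$ and
shifts $E_+$, but does not shift $E_-$. So the transformations (24) and
(26) of Ref. [11] move $z^M$ in the same way as its undeformed
transformations (31) and (32), after a rescaling of the parameters. Since
invariance determines $\delta e$ from $\delta z^M$, they are the same
transformations. The deformation of the gauge algebra found there is the
effect of this field-dependent rescaling.

Next take $d=11$ and $n=32$. Ten anticommuting involutions generate the
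full algebra of real $32\times32$ matrices. The $J_i$ are then unique up
to equivalence, and the invariant form $\Gamma^0$ is unique up to a
factor. So, up to the sign of $E^a$, the $\Gamma^a$ are the Dirac
matrices. Howe's theorem [8] states that a superspace with this
dimension-zero torsion locally solves the equations of eleven-dimensional
supergravity, after a rescaling of $E^a$ and a choice of $E^\alpha$ and of
the connection. In (7) the rescaling is absorbed by $e$. Thus, {\it the
superparticle in a nondegenerate $(11|32)$ superspace has the flat count
if and only if $E^a$ is locally proportional to the vector supervielbein
of a solution of $d=11$ supergravity.}

Finally, consider a massive particle with a nonvanishing mass superfield
and a coupling $\int A$ to a one-form. The mass can be absorbed into
$E^a$. The constraints and their brackets are then those of (7) in
dimension $d+1$, with the extra form ${\rm d}y+A$, at $p_y=1$. By
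homogeneity this mass shell fills an open piece of the cone, so (A) and
(B) apply to the lifted geometry. In particular the D0-brane, with $d=10$
and $n=32$, has the flat count exactly when $(E^a,{\rm d}y+A)$ is locally
conformal to a solution of $d=11$ supergravity.

\section{Extended objects in a curved background}

Let $p\ge1$ and $d\ge p+2$. From now on the dimension-zero torsion is
assumed to be positive, as it is for the supersymmetry algebra of a
unitary theory. For an arbitrary $(p+1)$-form $B$ with $H={\rm d}B$,
consider
$$
S=-\int{\rm d}^{p+1}\sigma\,\sqrt{-\det(V_\mu\cdot V_\nu)}+\int B.
\eqno(17)
$$
Here $\mu,\nu=0,\dots,p$ are world-volume indices, and the tangent vectors
of the brane are $Z_\mu=V_\mu^aE_a+\vartheta_\mu^\alpha E_\alpha$. Let
$P_A$ be the frame components of the momentum with the contribution of $B$
subtracted. With $r,r'=1,\dots,p$, the constraints are
$$
P_\alpha\approx0,\qquad P\cdot V_r\approx0,\qquad Q+|V|^2\approx0,
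\qquad|V|^2\equiv\det(V_r\cdot V_{r'}). \eqno(18)
$$
The fermionic bracket is
$\{P_\alpha(\sigma),P_\beta(\sigma')\}\approx
M_{\alpha\beta}\,\delta(\sigma-\sigma')$, where
$$
M=T(P)+h(Z_1,\dots,Z_p). \eqno(19)
$$
The symmetric matrix $h$ is defined by
$H(\varepsilon^\alpha E_\alpha,\varepsilon'^\beta E_\beta,Z_1,\dots,Z_p)
=-\varepsilon^\alpha h_{\alpha\beta}\varepsilon'^\beta$ for odd
$\varepsilon$ and $\varepsilon'$.

The flat count now requires half of the $P_\alpha$ to be first class. We
therefore demand that $M$ have rank $n/2$ for all $z$, all $\vartheta_r$,
and all $P,V_r$ which obey (18) and for which the $V_r$ span a spacelike
plane. Let us extract four consequences.

Fix real orthonormal spacelike vectors $V_1,\dots,V_p$ and replace $V_p$
by $sV_p$. The constraints become $P\cdot V_r=0$ and $Q+s^2=0$. By
continuity the minors of $M$ of order $n/2+1$ still vanish at $s=0$, where
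$P$ is any null vector orthogonal to the $V_r$. Setting also
$\vartheta_p=0$ gives $M=T(P)$. Since $d\ge p+2$, every null $P$ occurs in
this way. By (A), $T$ obeys the Clifford relation, and we bring it to the
form (5). The same limit shows that the corank of $M$ cannot exceed $n/2$
for all configurations. Thus the brane requires everything that the
particle requires.

Next keep $s=0$ and restore $\vartheta_p$. Then
$M=\Gamma(P)+\vartheta_p^\gamma c_{\alpha\beta\gamma}$, where $c$ is the
totally symmetric tensor obtained by evaluating $H$ on three odd frame
vectors and on $Z_1,\dots,Z_{p-1}$. To first order in $\vartheta_p$ the
rank condition gives $c(\lambda,\lambda,\cdot)=0$ for
$\lambda\in\ker\Gamma(P)$. There are two nonparallel null vectors $P$ and
$P'$ orthogonal to the $V_r$. The kernels of $\Gamma(P)$ and $\Gamma(P')$
both have dimension $n/2$. If a vector lay in both, it would be
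annihilated by the invertible matrix $\Gamma(P+P')$. So every vector is a
sum $\lambda+\lambda'$ of elements of the two kernels. In the expansion of
$c(\lambda+\lambda',\lambda+\lambda',\lambda+\lambda')$ each term contains
$\lambda$ twice or $\lambda'$ twice, and hence $c=0$. By multilinearity in
$Z_1,\dots,Z_{p-1}$,
$$
H_{\alpha\beta\gamma A_1\dots A_{p-1}}=0. \eqno(20)
$$
In particular $h$ depends on the $V_r$ only. We write its components as
$h_{a_1\dots a_p}$.

For $s>0$ we now have $M=\Gamma(P)+s\,h(V)$. This matrix is linear in the
$d-p+1\ge3$ variables $(P,s)$, where $P$ is orthogonal to the $V_r$. It is
nondegenerate and has rank $n/2$ on an open piece of the Lorentzian cone
$Q+s^2=0$. By (A) there is a matrix $\tilde h$ with
$(\Gamma(P)+sh)(\tilde\Gamma(P)+s\tilde h)=Q+s^2$. This means
$\tilde h=h^{-1}$ and $\Gamma(P)h^{-1}+h\tilde\Gamma(P)=0$. For any frame
of a spacelike plane we obtain
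$$
h(V)\tilde\Gamma(P)h(V)=-|V|^2\,\Gamma(P)\qquad
\mbox{whenever }P\cdot V_r=0. \eqno(21)
$$

Lastly, evaluate ${\rm d}H=0$ on $X,X,X,X,E_{b_2},\dots,E_{b_p}$, with
$X=\lambda^\alpha E_\alpha$ as before. By (20) the only surviving term
comes from the even part of $[X,X\}$. It gives
$$
(\lambda\Gamma^a\lambda)\,(\lambda\,h_{ab_2\dots b_p}\lambda)=0.
\eqno(22)
$$

\section{The brane scan and the full set of constraints}

Let us solve (21) and (22). We first reduce the problem to that of a
string, in the spirit of double dimensional reduction [16, 6]. Fix $p-1$
distinct spatial indices $i_2,\dots,i_p$ and abbreviate
$h_a\equiv h_{ai_2\dots i_p}$. Until further notice $i$ and $j$ run over
the remaining $m=d-p\ge2$ spatial directions, $a=(0,i)$, and repeated $i$
is not summed. In (21) put $V_r=E_{i_r}$ for $r\ge2$.

Take $V_1$ spatial. Choosing $P$ along the time axis, and then spatial and
orthogonal to $V_1$, we find
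$$
h_ih_j+h_jh_i=2\delta_{ij},\qquad h_iJ_j+J_jh_i=2\delta_{ij}K, \eqno(23)
$$
with one symmetric matrix $K$. Because $h_i^2=J_i^2=1$, this matrix
commutes with all $h_i$ and $J_i$.

Now take $V_1=E_i+sE_0$ with small $s$. The choice $P_0=1$, $P_i=-s$, and
the choice of $P$ along a direction $j\ne i$, give
$$
\begin{array}{l}
(h_i+sh_0)(1+sJ_i)(h_i+sh_0)=(1-s^2)(1-sJ_i),\\[3pt]
(h_i+sh_0)J_j(h_i+sh_0)=-(1-s^2)J_j.
\end{array}\eqno(24)
$$
Put $N_0=h_0+K$. Since $h_iJ_ih_i=2Kh_i-J_i$, the order $s$ of the first
equation says that $N_0$ anticommutes with $h_i$. The order $s$ of the
second then reduces to $h_i(J_jN_0+N_0J_j)=0$. So $N_0$ anticommutes with
all $h_i$ and $J_i$, and therefore commutes with $K$, $h_iJ_i$ and
$J_ih_i$. The order $s^2$ of the first equation,
$h_0^2+h_iJ_ih_0+h_0J_ih_i=-1$, becomes $h_0^2+2Kh_0=-1$. Defining also
$N_i=h_i-KJ_i$, and using (23) and $\Gamma_0=-1$, we get
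$$
\begin{array}{c}
h_a=K\Gamma_a+N_a,\qquad N_aJ_j=-J_jN_a,\qquad N_aK=KN_a,\\[3pt]
N_0^2=K^2-1=-N_i^2.
\end{array}\eqno(25)
$$
All $N_a$ are symmetric, and $N_0^2+N_i^2=0$. Hence their bodies vanish,
and the body of $K$ squares to 1. This is where positivity is used.

At a given point let $S_\pm$ be the eigenspaces of the body of $K$, and
let $n_\pm$ be their dimensions. They are invariant under the $J_i$. For
$\lambda\in S_\pm$ the body of (22) reads
$$
|\lambda|^4=\sum_i(\lambda J_i\lambda)^2. \eqno(26)
$$
The consequences of this identity are known [2, 17], but we need them in a
precise form. For $\lambda\ne0$ the vector
$\nu_i=\lambda J_i\lambda/|\lambda|^2$ has unit length. So
$J(\nu)=\sum_i\nu_iJ_i$ is a symmetric involution with
$\lambda J(\nu)\lambda=|\lambda|^2$, whence $J(\nu)\lambda=\lambda$.
Conversely, for a unit vector $\nu$ the equation $J(\nu)\lambda=\lambda$
implies $\lambda J_i\lambda=\nu_i|\lambda|^2$. Thus a nonzero $S_\pm$,
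with its origin removed, is a bundle over the sphere $S^{m-1}$ with fibres
of dimension $n_\pm/2$. It follows that $n_\pm=0$ or $n_\pm=2(m-1)$.

By (6), $\delta(m)$ divides $2(m-1)$ only for $m=2,3,5,9$. In these four
cases $\delta(m)=2(m-1)$ and $\delta(m+1)=2\delta(m)$. So each nonzero
$S_\pm$ is irreducible and is too small to carry one more anticommuting
involution.

This also removes the nilpotent parts of $N_a$. Suppose that some $N_a$ is
nonzero at a point $x$, and let $w$ be a nonzero coefficient of lowest
order in its $\theta$-expansion there. By (25), $w$ is a real symmetric
matrix which preserves $S_\pm$ and anticommutes with the $J_i$. On each of
these irreducible spaces $w^2$ is a scalar, and on one of them it is
positive. A multiple of $w$ would be a further anticommuting involution,
which is impossible. Thus $h_a=K\Gamma_a$ and $K^2=1$ exactly.

We can now list the dimensions. For $p=1$ one has $m=d-1$. For $p\ge2$ the
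whole space carries $d-1\ge m+1$ involutions, so both $S_+$ and $S_-$ are
present. Then $n=4(m-1)$, and $\delta(d-1)\le n$. With (6) this leaves
$$
\begin{array}{ll}
p=1:&d=3,4,6,10,\qquad n=2(d-2)\ \mbox{or}\ n=4(d-2);\\[3pt]
p\ge2:&(d,p)=(4,2),(5,2),(6,3),(7,2),(8,3),(9,4),(10,5),(11,2),\\
&n=4(d-p-1).
\end{array}\eqno(27)
$$
This is the list of Ref. [6], where each entry is realized in flat
superspace.

Next we combine the different choices of $i_2,\dots,i_p$. Spatial indices
again take all $d-1$ values. We have shown that
$h_{i_1\dots i_p}=J_{i_1}K_{i_2\dots i_p}$ for distinct indices, and that
$h_{0i_2\dots i_p}=-K_{i_2\dots i_p}$. Consider
$$
Y=(J_{i_1}\cdots J_{i_p})^{-1}h_{i_1\dots i_p}
=(J_{i_2}\cdots J_{i_p})^{-1}K_{i_2\dots i_p}.
$$
The first expression is unchanged by permutations of the indices, and the
second does not depend on $i_1$. So $Y$ is the same for all sets of
indices. Given $j$, choose a set which does not contain it. By (23),
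$h_{i_1\dots i_p}$ anticommutes with $J_j$, and hence
$$
YJ_j=(-1)^{p+1}J_jY. \eqno(28)
$$
Since $h_{i_1\dots i_p}$ is a symmetric involution, $Y$ is orthogonal and
$Y^2=\pm1$. The $J_j$ and $Y$ therefore represent a finite group, and (4)
makes $Y$ constant by a rotation of the $E_\alpha$. In covariant notation,
$$
h_{a_1\dots a_p}=\Gamma_{[a_1}\tilde\Gamma_{a_2}\Gamma_{a_3}\cdots{}_{a_p]}
\,Y, \eqno(29)
$$
with $p$ alternating factors. Here $Y$ is constant and obeys (28), and
$J_1\cdots J_pY$ is a symmetric involution. The boosts are generated by
the $J_j$, so (28) makes (29) a Lorentz invariant tensor. This is the
standard Wess--Zumino coupling. Finally, the shift of $E_a$ made in Sec. 3
gives (13). By (20) it does not affect (29).

It remains to prove the converse. Assume (13), (20), (28) and (29), and
write $h=J_1\cdots J_pY$. By Lorentz covariance it is enough to evaluate
$M$ in the rest frame of the brane, where it is proportional to $h\pm1$.
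Since $h$ anticommutes with $J_{p+1}$, the rank is $n/2$.

Let us also check that the corresponding transformations are symmetries,
with no further conditions on the background. At a given point of the
world volume choose the Lorentz frame and the coordinates $\sigma^\mu$ so
that $V_\mu=E_\mu$. Take $\delta z^ME_M{}^a=0$ and
$\delta z^ME_M{}^\alpha=\varepsilon^\alpha$. The first term in the
analogue of (14) is a Lorentz rotation and drops out. By (20), the
Lagrangian changes, up to a total derivative, by
$$
\delta L=H(\varepsilon^\alpha E_\alpha,E_0,\dots,E_p)
-\sum_{\mu=0}^p\varepsilon M^\mu\vartheta_\mu, \eqno(30)
$$
where
$$
M^0=h-1,\qquad
M^r=-J_r+(-1)^rh_{01\dots\hat r\dots p}=J_r(h-1).
$$
The matrices $M^\mu$ are symmetric, so the sum vanishes when
$h\varepsilon=\varepsilon$.

The first term of (30) is controlled by the Bianchi identities. Put
$\tau^\gamma=\lambda^\alpha\lambda^\beta T_{\alpha\beta}{}^\gamma$. By
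(13), the covariant form of (10) is $\tau^\gamma(\Gamma^c\lambda)_\gamma=0$.
Now evaluate ${\rm d}H=0$ on $X,X,X,E_1,\dots,E_p$. The derivative terms
vanish because of (20) and because (29) is covariantly constant. By (13)
and (20), only the torsion evaluated on $X,X$ contributes, and
$$
v^aH(E_a,X,E_1,\dots,E_p)=\pm\,\tau^\gamma(h\lambda)_\gamma. \eqno(31)
$$
Let $h\lambda=\lambda$. The right side is then
$\pm\tau^\gamma(\Gamma^0\lambda)_\gamma=0$. On the left, $v^j=0$ for $j>p$,
because $J_j$ anticommutes with $h$. The terms $a=1,\dots,p$ vanish by
antisymmetry, and $v^0=|\lambda|^2$. Hence $H(E_0,X,E_1,\dots,E_p)=0$. So
(30) vanishes for $\varepsilon=(1+h)\kappa$ with an arbitrary odd
$\kappa(\sigma)$. This is the fermionic symmetry of Refs. [2, 5].

Thus we have obtained the following classification.

\medskip\noindent
{\bf (C)} {\it Let $p\ge1$, $d\ge p+2$, and let the dimension-zero torsion
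be positive. The corank of the fermionic bracket of the model (17) cannot
exceed $n/2$ for all configurations. It equals $n/2$ for all of them if
and only if, with $E^a$ and $B$ unchanged, one can choose $E^\alpha$ and a
Lorentz connection so that (13), (20) and (29) hold. This is possible only
in the dimensions (27), and the action then has the standard local
fermionic symmetry.}
\medskip

For the string in $d=10$ one has $Y=K$, which equals $\pm1$ on the two
Majorana--Weyl spinors, or on the single one. Eqs. (13), (20) and (29) are
then the type I and type II constraints from which Ref. [9] derives the
generalized supergravity equations. Those equations therefore follow from
the count alone, without the projector postulated there. For the membrane
in $d=11$, Eq. (13) and Ref. [8] likewise give the field equations.

\section{Conclusion}

We have determined all nondegenerate backgrounds in which the
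superparticle has the constraint structure of flat superspace, and all
positive backgrounds in which a brane of the form (17) has it. In every
case one rank condition produces the spinor structure and the standard
constraints. For extended objects it also produces the Wess--Zumino
coupling and the allowed dimensions. The fermionic symmetry is always the
standard one, possibly written in a nonstandard frame. In particular, the
minimal and the full sets of (1,0) constraints describe the same models.

Nondegeneracy cannot be dropped. The constant torsion
$T(P)={\rm diag}(P_0,\dots,P_0,0,\dots,0)$ with $n/2$ zeros gives the flat
count and does not obey (2). Positivity was needed only to solve for the
Wess--Zumino term, and we have not classified the indefinite solutions of
(25). We have also not treated backgrounds with fewer than $n/2$ fermionic
symmetries, or the off-shell closure of the gauge algebra for $d>2$.

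The limit $s\to0$ of Sec. 5 uses very little of the action. It would be
natural to try it next on D-branes and on the M5-brane, whose constraints
involve world-volume gauge fields.

\bigskip
\centerline{References}
\bigskip

\noindent
1. L. Brink and J.H. Schwarz, Phys. Lett. B {\bf 100}, 310 (1981).\\
2. M.B. Green and J.H. Schwarz, Phys. Lett. B {\bf 136}, 367 (1984).\\
3. W. Siegel, Phys. Lett. B {\bf 128}, 397 (1983).\\
4. E. Witten, Nucl. Phys. B {\bf 266}, 245 (1986).\\
5. E. Bergshoeff, E. Sezgin and P.K. Townsend, Phys. Lett. B {\bf 189}, 75
(1987).\\
6. A. Ach\'ucarro, J.M. Evans, P.K. Townsend and D.L. Wiltshire, Phys.
Lett. B {\bf 198}, 441 (1987).\\
7. E. Sezgin, {\it Aspects of $\kappa$-symmetry}, hep-th/9310126.\\
8. P.S. Howe, Phys. Lett. B {\bf 415}, 149 (1997), hep-th/9707184.\\
9. A.A. Tseytlin and L. Wulff, JHEP {\bf 06}, 174 (2016),
arXiv:1605.04884.\\
10. J.A. Shapiro and C.C. Taylor, Phys. Lett. B {\bf 181}, 67 (1986);
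{\bf 186}, 69 (1987).\\
11. A.A. Deriglazov and A.V. Galajinsky, {\it (1,0) superparticle in a
curved background and the full set of (1,0) supergravity constraints},
hep-th/9409078.\\
12. R.-O. Buchweitz, D. Eisenbud and J. Herzog, {\it Cohen--Macaulay
modules on quadrics}, Lecture Notes in Math. {\bf 1273}, 58 (1987).\\
13. T. Netzer and A. Thom, {\it Polynomials with and without determinantal
representations}, arXiv:1008.1931.\\
14. M.F. Atiyah, R. Bott and A. Shapiro, Topology {\bf 3}, Suppl. 1, 3
(1964).\\
15. P.S. Howe and U. Lindstr\"om, {\it Superconformal geometries and local
twistors}, arXiv:2012.03282.\\
16. M.J. Duff, P.S. Howe, T. Inami and K.S. Stelle, Phys. Lett. B
{\bf 191}, 70 (1987).\\
17. J.M. Evans, Nucl. Phys. B {\bf 298}, 92 (1988).

\end{document}
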